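\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Buckling and clamped plate problems on forms]
{A Second-Order Approach to the Buckling and Clamped Plate Problems
on Differential Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of El Chami, Ginoux, Habib,
Makhoul and Raulot that the buckling and clamped plate problems on
differential forms have discrete positive spectra, complete systems of
smooth eigenforms and variational first eigenvalues. A commutator identity
reduces the regularity of eigenforms to the Dirichlet problem for the
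Laplacian, so that no theory of fourth-order boundary value problems is
needed. We also recover their eigenvalue estimates. On spherical domains,
a second commutator identity replaces their longest computation and
improves the buckling inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact connected Riemannian manifold whose boundary is
smooth and nonempty. Write $\nu$ for the inner unit normal and
$\Delta=\dd\delta+\delta\dd$ for the Hodge Laplacian. The buckling problem
for a $p$-form $\omega$ reads
\begin{equation}\label{buck}
\Delta^2\omega=\Lambda\Delta\omega\quad\text{on }M,\qquad
\omega=\nabla_\nu\omega=0\quad\text{on }\partial M,
\end{equation}
and the clamped plate problem reads
\begin{equation}\label{clamp}
\Delta^2\omega=\Gamma\omega\quad\text{on }M,\qquad
\omega=\nabla_\nu\omega=0\quad\text{on }\partial M.
\end{equation}

For functions, the first eigenvalues were compared with the first Dirichlet
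eigenvalue by Ashbaugh and Laugesen~\cite{AL}. Chen, Cheng, Wang and
Xia~\cite{CCWX} bounded them from below under positive Ricci curvature, and
Ilias and Shouman~\cite{IS} compared the buckling and Neumann problems. The
problems on forms were introduced by El Chami, Ginoux, Habib, Makhoul and
Raulot~\cite{EGHMR}. Their main theorem \cite[Theorems~2.2 and~2.4]{EGHMR},
on which their estimates rest, provides a discrete positive spectrum, a
complete system of smooth eigenforms and a variational formula for the
first eigenvalue.

The delicate point is smoothness up to the boundary. One cannot just apply
second-order regularity twice, because no boundary condition is given for
$\Delta\omega$. In~\cite{EGHMR}, the boundary conditions are rewritten in
terms of $\dd$ and $\delta$, the Lopatinski\u{\i}--Shapiro condition for
the resulting fourth-order system is taken from \cite[Lemma~6.1]{EGHM}, and
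the general theory of elliptic boundary value problems (see~\cite{ADN}) is
invoked. The other classical route is Nirenberg's method of
translations~\cite{N}, which in higher order needs an additional argument
for the normal derivatives; see Lemenant and Mougenot~\cite{LM} for a
recent treatment.

In Section~\ref{s:exist}, we avoid both routes by finding the missing
boundary condition. If $\rho$ is the distance to $\partial M$ near the
boundary, then the form
\[
w=\rho\Delta\omega-[\Delta,\rho]\omega
\]
solves a second-order Dirichlet problem, and $\Delta\omega=-\nabla_\nu w$
on $\partial M$. Each of these two facts follows from one choice of
test-form, and together they give the regularity (see Lemma~\ref{l:reg}).
The usual compact operator argument, as in~\cite{EGHMR}, then proves the
main theorem (see Theorem~\ref{t:main}). For biharmonic functions on a flat
half-space, $w$ is the expression occurring in Duffin's reflection formula
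$u(x,-t)=-u(x,t)+t\,w(x,t)$, see~\cite{Du}. The conclusion of
Lemma~\ref{l:reg} is classical, but we have not seen this proof of it
elsewhere.

In Section~\ref{s:eig}, we prove the other theorems of~\cite{EGHMR}. For
the Euclidean case and the general estimates we only condense the arguments
given there. The curvature bound (Theorem~\ref{t:GM}) is obtained without
discussing conformal Killing forms. The longest proof in~\cite{EGHMR}
concerns domains of the sphere. We derive that result from a single
identity (see Lemma~\ref{l:sphere} and Theorem~\ref{t:sphere}), and we
strengthen it in Proposition~\ref{p:better}. No result of \cite{EGHM}
or~\cite{EGHMR} is used in the proofs.

\section{The two eigenvalue problems}\label{s:exist}

We begin with notation and the second-order facts that we need. Smooth
means smooth up to the boundary. The $L^2$-product and norm are
$(\cdot,\cdot)$ and $\|\cdot\|$. The Sobolev spaces of $p$-forms are $H^s$,
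the closure in $H^s$ of the smooth forms supported in the interior is
$H^s_0$, and $H^{-1}$ is the dual of $H^1_0$. Set
\[
Y:=\{\omega\in\Omega^p(M)\mid \omega=0\text{ on }\partial M\},\qquad
Z:=\{\omega\in Y\mid \nabla_\nu\omega=0\text{ on }\partial M\}.
\]
These are the smooth elements of $H^1_0$ and of $H^2_0$ respectively. We put
$E(\omega):=\|\dd\omega\|^2+\|\delta\omega\|^2$, so that
$E(\omega)=(\Delta\omega,\omega)$ on $H^2\cap H^1_0$. The Weitzenb\"ock
formula $\Delta=\nabla^*\nabla+W^{[p]}$, in which $W^{[p]}$ is a symmetric
endomorphism, gives Green's formula
\begin{equation}\label{green}
(\Delta\alpha,\beta)-(\alpha,\Delta\beta)
=\int_{\partial M}\bigl(\langle\nabla_\nu\alpha,\beta\rangle
-\langle\alpha,\nabla_\nu\beta\rangle\bigr),\qquad \alpha,\beta\in H^2.
\end{equation}
If $\omega\in Y$, its tangential derivatives vanish on $\partial M$. Hence,
along $\partial M$,
\begin{equation}\label{bdry}
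\dd\omega=\nu^\flat\wedge\nabla_\nu\omega,\qquad
\delta\omega=-\nu\lrcorner\nabla_\nu\omega,\qquad
|\dd\omega|^2+|\delta\omega|^2=|\nabla\omega|^2.
\end{equation}

We use two classical properties of $\Delta$, both of which are also needed
in~\cite{EGHMR}.
\begin{itemize}
\item[(U)] \emph{If $\omega\in Z$ and $\Delta\omega=\lambda\omega$ for some
$\lambda\in\R$, then $\omega=0$.}
\item[(D)] \emph{For every integer $s\ge1$, the map
$\Delta\colon H^s\cap H^1_0\to H^{s-2}$ is an isomorphism.}
\end{itemize}
Property (U) is Aronszajn's unique continuation theorem~\cite{Ar}, applied
after extending $\omega$ by zero to an exterior collar. As for (D), in a
local frame $\Delta$ is the scalar Laplacian on each component plus terms
of order at most one. So the usual second-order theory
\cite[Chapter~5, Section~1]{T} shows that the map is Fredholm of index zero,
with kernel contained in $Y$. A form in the kernel is closed and co-closed,
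lies in $Z$ by~\eqref{bdry}, and vanishes by~(U). This vanishing statement
goes back to Ann\'e~\cite{An}.

We shall apply (D) in the following form.

\begin{Lemma}\label{l:dir}
Let $s\ge1$ be an integer, $z\in L^2$, $h\in L^2\cap H^{s-2}$ and
$b\in H^s$. If
\[
(z,\Delta\varphi)=(h,\varphi)
+\int_{\partial M}\langle b,\nabla_\nu\varphi\rangle
\qquad\text{for all }\varphi\in Y,
\]
then $z\in H^s$, $\Delta z=h$, and $z=b$ on $\partial M$.
\end{Lemma}

\begin{proof}
By (D), there is $z'\in b+(H^s\cap H^1_0)$ with $\Delta z'=h$. Integration
by parts shows that $z'$ satisfies the same identity as $z$. Thus $z-z'$ is
orthogonal to $\Delta Y$, which is all of $\Omega^p(M)$ by~(D).
\end{proof}

\subsection{Regularity up to the boundary}

The next lemma takes the place of the fourth-order theory.

\begin{Lemma}\label{l:reg}
Let $k\ge2$ be an integer, $\omega\in H^k\cap H^2_0$ and $f\in H^{k-2}$. If
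\begin{equation}\label{weak}
(\Delta\omega,\Delta\zeta)=(f,\zeta)\qquad\text{for all }\zeta\in Z,
\end{equation}
then $\omega\in H^{k+1}$.
\end{Lemma}

\begin{proof}
Choose a smooth function $\rho$ which vanishes on $\partial M$ and whose
gradient $X$ equals $\nu$ there. The operator
$A:=[\Delta,\rho]=(\Delta\rho)-2\nabla_X$ has order one. Since $\Delta$ has
scalar principal symbol, $P:=[\Delta,A]$ has order at most two. Set
\[
v:=\Delta\omega,\qquad w:=\rho v-A\omega .
\]
For a smooth form $\omega$ supported in the interior, we have
$\Delta w=\rho\Delta v-P\omega$, and therefore
\begin{equation}\label{key}
(w,\Delta\psi)=(v,\Delta(\rho\psi))-(P\omega,\psi)
\qquad\text{for all }\psi\in\Omega^p(M).
\end{equation}
For fixed $\psi$, both sides are continuous in $\omega$ for the $H^2$-norm.
So \eqref{key} holds for every $\omega\in H^2_0$, with no boundary condition
on $\psi$.

Let $\varphi\in Y$. First, $\rho\varphi\in Z$, so \eqref{key} and
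\eqref{weak} give $(w,\Delta\varphi)=(\rho f-P\omega,\varphi)$. As
$\rho f-P\omega\in H^{k-2}$, Lemma~\ref{l:dir} yields
\begin{equation}\label{w}
w\in H^k,\qquad \Delta w=\rho f-P\omega,\qquad
w=0\quad\text{on }\partial M.
\end{equation}
Second, for $\psi:=\nabla_X\varphi$ we have $\varphi-\rho\psi\in Z$. Using
\eqref{weak}, then \eqref{key} and~\eqref{w}, and then~\eqref{green}, we get
\begin{align*}
(v,\Delta\varphi)
&=(f,\varphi-\rho\psi)+(v,\Delta(\rho\psi))\\
&=(f,\varphi)+(w,\Delta\psi)-(\Delta w,\psi)
=(f,\varphi)-\int_{\partial M}\langle\nabla_Xw,\nabla_\nu\varphi\rangle .
\end{align*}
Lemma~\ref{l:dir}, with $s=k-1$ and $b=-\nabla_Xw$, shows that
$\Delta\omega=v\in H^{k-1}$. Hence $\omega\in H^{k+1}$ by~(D).
\end{proof}

\subsection{The spectra}

We treat both problems at once. Let $L=\Delta$ in the case of~\eqref{buck}
and $L={\rm Id}$ in the case of~\eqref{clamp}, and consider
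\begin{equation}\label{both}
\Delta^2\omega=\theta L\omega,\qquad \omega\in Z.
\end{equation}
A weak solution is a form $\omega\in H^2_0$ satisfying \eqref{weak} with
$f=\theta L\omega$.

\begin{Theorem}[{\cite[Theorems~2.2 and~2.4]{EGHMR}}]\label{t:main}
Every weak solution of~\eqref{both} is smooth. The eigenvalues have finite
multiplicities and form a sequence $0<\theta_1\le\theta_2\le\cdots\to\infty$.
There are corresponding eigenforms $\omega_i\in Z$ which form a Hilbert
basis of $H^2_0$ for $(\Delta\cdot,\Delta\cdot)$, are orthogonal for
$(L\cdot,\cdot)$, and span a dense subspace of $L^2$. The first eigenvalues
of~\eqref{buck} and~\eqref{clamp} are
\begin{equation}\label{var}
\Lambda_{1,p}=\min_{\omega\in Z\setminus\{0\}}
\frac{\|\Delta\omega\|^2}{\|\dd\omega\|^2+\|\delta\omega\|^2},\qquad
\Gamma_{1,p}=\min_{\omega\in Z\setminus\{0\}}
\frac{\|\Delta\omega\|^2}{\|\omega\|^2},
\end{equation}
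and the minimizers are exactly the first eigenforms.
\end{Theorem}

\begin{proof}
If a weak solution $\omega$ lies in $H^k$, then $\theta L\omega\in H^{k-2}$,
so $\omega\in H^{k+1}$ by Lemma~\ref{l:reg}. By induction, $\omega$ is
smooth. In view of~\eqref{green}, weak solutions and solutions
of~\eqref{both} are thus the same.

By (D), the product $(\omega,\zeta)_V:=(\Delta\omega,\Delta\zeta)$ defines
the topology of $V:=H^2_0$. On $V$, the form $(L\omega,\zeta)$ is symmetric
and continuous for the $H^1$-norm. It is positive definite, since
$E(\omega)=0$ implies $\Delta\omega=0$. By Rellich's theorem, the operator
$K$ defined by $(K\omega,\zeta)_V=(L\omega,\zeta)$ is therefore compact,
self-adjoint and positive definite. So $V$ has a Hilbert basis $(\omega_i)$
with $K\omega_i=\theta_i^{-1}\omega_i$ and
$0<\theta_1\le\theta_2\le\cdots\to\infty$. As $Z$ is dense in $V$, the weak
solutions are the solutions of $\omega=\theta K\omega$. As $V$ is dense in
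$L^2$, so is the span of the $\omega_i$. Finally, for
$\omega=\sum a_i\omega_i$,
\[
\|\Delta\omega\|^2-\theta_1(L\omega,\omega)
=\sum_i\Bigl(1-\frac{\theta_1}{\theta_i}\Bigr)a_i^2,
\]
which gives \eqref{var} together with its equality case.
\end{proof}

\begin{Remark}
The clamped plate eigenforms become an orthonormal basis of $L^2$ after
rescaling. For the buckling problem, the words ``Hilbert basis'' in
\cite[Theorem~2.2]{EGHMR} must be read as above, which is what the proof
there constructs. Indeed, on $[0,2\pi]$ the eigenvalues $1$ and $4$ are
simple, and their eigenfunctions $1-\cos x$ and $1-\cos2x$ are not
$L^2$-orthogonal.
\end{Remark}

\section{Estimates for the first eigenvalues}\label{s:eig}

\subsection{Euclidean domains}

In the flat case, both problems decouple.

\begin{Proposition}[{\cite[Proposition~3.1]{EGHMR}}]
On a smooth bounded domain of $\R^n$, each of the problems \eqref{buck} and
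\eqref{clamp} has the same eigenvalues in degree $p$ as in degree $0$, with
multiplicities multiplied by $\binom np$.
\end{Proposition}

\begin{proof}
Both $\Delta$ and $\nabla_\nu$ act on $\sum_If_I\,\dd x_I$ coefficient by
coefficient. So each problem is the direct sum of $\binom np$ copies of the
scalar one.
\end{proof}

\subsection{Estimates on arbitrary manifolds}

Let $\lambda_{1,p}>0$ be the first Dirichlet eigenvalue of $\Delta$, that
is, the minimum of $E(\omega)/\|\omega\|^2$ on $Y\setminus\{0\}$, and put
$\lambda_{1,-1}=\lambda_{1,n+1}=\infty$. Let $H^p_A(M)$ be the space of
closed and co-closed $p$-forms $h$ with $\nu\lrcorner h=0$ on $\partial M$.
The first positive absolute eigenvalue $\mu_{1,p}$ is the minimum of the
same quotient over the nonzero forms $\omega\perp H^p_A(M)$ with
$\nu\lrcorner\omega=0$ on $\partial M$.

\begin{Theorem}[{\cite[Theorems~3.3, 3.5 and~3.11]{EGHMR}}]\label{t:gen}
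For $0\le p\le n$, we have:
\begin{enumerate}
\item $\lambda_{1,p}\Lambda_{1,p}<\Gamma_{1,p}<\Lambda_{1,p}^2$, and hence
$\lambda_{1,p}<\sqrt{\Gamma_{1,p}}<\Lambda_{1,p}$;
\item $\min(\lambda_{1,p-1},\lambda_{1,p+1})\le\Lambda_{1,p}$;
\item $\mu_{1,p}\le\Lambda_{1,p}$, with equality if and only if there are
$\eta\in\Omega^p(M)$ and $h\in H^p_A(M)\setminus\{0\}$ such that
$\Delta\eta=\mu_{1,p}\eta$ and $\eta-h\in Z$.
\end{enumerate}
\end{Theorem}

By~\eqref{bdry}, the condition $\eta-h\in Z$ says that, along $\partial M$,
we have $\eta=h$, $\nu\lrcorner\dd\eta=0$, and the tangential part of
$\delta\eta$ vanishes. This is the overdetermined problem of~\cite{EGHMR}.
If $M$ is oriented, the Hodge star gives $\Lambda_{1,p}=\Lambda_{1,n-p}$.
Applying (3) in both degrees then yields
$\max(\mu_{1,p},\mu_{1,n-p})\le\Lambda_{1,p}$ and its equality case.

\begin{proof}
A first clamped plate eigenform $\omega$ is not a Dirichlet eigenform,
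by~(U). Thus
$\Gamma_{1,p}\|\omega\|^2=\|\Delta\omega\|^2\ge\Lambda_{1,p}E(\omega)
>\Lambda_{1,p}\lambda_{1,p}\|\omega\|^2$.

From now on, let $\omega$ be a first buckling eigenform with $E(\omega)=1$,
so that $\|\Delta\omega\|^2=\Lambda_{1,p}$. The Cauchy--Schwarz inequality,
which is strict by~(U), gives
$1<\|\Delta\omega\|^2\|\omega\|^2\le\Lambda_{1,p}^2/\Gamma_{1,p}$. This
proves~(1). Since $\dd\omega$ and $\delta\omega$ vanish on $\partial M$, we
have
\[
\Lambda_{1,p}=E(\dd\omega)+E(\delta\omega)
\ge\min(\lambda_{1,p-1},\lambda_{1,p+1})
\bigl(\|\dd\omega\|^2+\|\delta\omega\|^2\bigr),
\]
which is~(2).

For (3), choose $h\in H^p_A(M)$ such that $\eta:=\omega+h$ is orthogonal to
$H^p_A(M)$. Then $E(\eta)=1$, and $(\Delta\omega,h)=0$ by~\eqref{green}.
Hence
\[
1=(\Delta\omega,\eta)^2\le\|\Delta\omega\|^2\|\eta\|^2
\le\Lambda_{1,p}/\mu_{1,p}.
\]
Equality forces $\Delta\eta=\Delta\omega=\mu_{1,p}\eta$, and then $h\ne0$
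by~(U). Conversely, given $\eta$ and $h$ as in~(3), the form $\eta-h$ solves
\eqref{buck} with $\Lambda=\mu_{1,p}$. It is nonzero because
$\Delta h=0\ne\mu_{1,p}h$. So $\mu_{1,p}\ge\Lambda_{1,p}$.
\end{proof}

\subsection{Manifolds with positive Weitzenb\"ock curvature}

By Theorem~\ref{t:gen}(1), the following lower bound also applies to
$\sqrt{\Gamma_{1,p}}$ and $\Lambda_{1,p}$.

\begin{Theorem}[{\cite[Theorem~3.16]{EGHMR}}]\label{t:GM}
If $1\le p\le n/2$ and $W^{[p]}\ge\gamma p(n-p)>0$, then
$\lambda_{1,p}>\gamma p(n-p+1)$.
\end{Theorem}

\begin{proof}
Let $\omega$ be a first Dirichlet eigenform. The algebraic inequality
$|\nabla\omega|^2\ge\frac{|\dd\omega|^2}{p+1}+\frac{|\delta\omega|^2}{n-p+1}$
of Gallot and Meyer \cite[Lemme~6.8]{GM} gives
\[
(n-p+1)|\nabla\omega|^2\ge|\dd\omega|^2+|\delta\omega|^2 .
\]
By (U), there is a boundary point where $\nabla\omega\ne0$. By~\eqref{bdry},
the inequality is strict there, hence also nearby. Therefore
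\[
E(\omega)=\|\nabla\omega\|^2+(W^{[p]}\omega,\omega)
>\frac{E(\omega)}{n-p+1}+\gamma p(n-p)\|\omega\|^2,
\]
which rearranges to the claim.
\end{proof}

\subsection{Spherical domains}

Now let $M$ be a smooth domain of the unit sphere
$\mathbb S^n\subset\R^{n+1}$, and let $1\le p\le n/2$. Set
\[
m:=n-2p,\qquad \ell:=p(n-p+1),\qquad
C_{n,p}:=n+\frac{4+2m^2}{\ell}+\frac{nm^2}{\ell^2}.
\]

\begin{Theorem}[{\cite[Theorem~3.20]{EGHMR}}]\label{t:sphere}
We have
\begin{gather}
p\Gamma_{1,p-1}+(n-p)\Gamma_{1,p+1}<C_{n,p}\Gamma_{1,p},\label{sG}\\
2\min\bigl(p\Lambda_{1,p-1},(n-p)\Lambda_{1,p+1}\bigr)
<C_{n,p}\Lambda_{1,p}.\label{sL}
\end{gather}
If $n=2p$, then
$\Lambda_{1,p-1}<\bigl(1+\frac{16}{n^2(n+2)}\bigr)\Lambda_{1,p}$.
\end{Theorem}

As in \cite{EGHM,EGHMR} (see also~\cite{GS}), the test-forms are built from
the gradients $X_i$ on $\mathbb S^n$ of the coordinates
$x_1,\dots,x_{n+1}$. The simplification is that only their Laplacians have
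to be computed, not their differentials and codifferentials. Write
\[
c_+(U)=U^\flat\wedge{},\quad D_+=\dd,\quad n_+=n-p;\qquad
c_-(U)=-U\lrcorner{},\quad D_-=\delta,\quad n_-=p.
\]
In an orthonormal frame, $D_\pm=\sum_jc_\pm(e_j)\nabla_{e_j}$, and
$\sum_jc_\pm(e_j)^*c_\pm(e_j)=n_\pm$ on $p$-forms.

\begin{Lemma}\label{l:sphere}
Every smooth $p$-form $\omega$ on $M$ satisfies
\[
\Delta\bigl(c_\pm(X_i)\omega\bigr)
=c_\pm(X_i)(\Delta\pm m)\omega+2x_iD_\pm\omega .
\]
\end{Lemma}

\begin{proof}
We have $\nabla_UX_i=-x_iU$, hence $\nabla^*\nabla X_i=X_i$. By the Leibniz
rule,
\[
\nabla^*\nabla\bigl(c_\pm(X_i)\omega\bigr)
=c_\pm(X_i)(\nabla^*\nabla+1)\omega+2x_iD_\pm\omega .
\]
On the sphere $W^{[q]}=q(n-q)$, and $(p\pm1)(n-p\mp1)+1=p(n-p)\pm m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Let $\omega\in Z$ with $\|\omega\|=1$, and write $E=E(\omega)$ and
$Q=\|\Delta\omega\|^2$. The $(p\pm1)$-forms
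$\omega_i^\pm:=c_\pm(X_i)\omega$ satisfy the same boundary conditions as
$\omega$. Since
\[
\sum_iX_i\otimes X_i=\sum_je_j\otimes e_j,\qquad
\sum_ix_iX_i=0,\qquad \sum_ix_i^2=1,
\]
Lemma~\ref{l:sphere} gives
\begin{gather*}
\sum_i\|\omega_i^\pm\|^2=n_\pm,\qquad
\sum_i(\Delta\omega_i^\pm,\omega_i^\pm)=n_\pm(E\pm m),\\
R_\pm:=\sum_i\|\Delta\omega_i^\pm\|^2
=n_\pm(Q\pm2mE+m^2)+4\|D_\pm\omega\|^2.
\end{gather*}
By~\eqref{var}, it follows that
\begin{equation}\label{test}
n_\pm\Gamma_{1,p\pm1}\le R_\pm,\qquad
n_\pm\Lambda_{1,p\pm1}(E\pm m)\le R_\pm .
\end{equation}
Theorem~\ref{t:GM} with $\gamma=1$ gives $E>\ell\ge n>m$. By the
Cauchy--Schwarz inequality, $Q\ge E^2>\ell E>\ell^2$. Hence
\[
R_++R_-=nQ+(4+2m^2)E+nm^2<C_{n,p}Q .
\]
Now add the two signs in~\eqref{test}. For a first clamped plate eigenform,
$Q=\Gamma_{1,p}$ and we obtain~\eqref{sG}. For a first buckling eigenform,
$Q=\Lambda_{1,p}E$ and we obtain~\eqref{sL}, because the positive weights
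$E\pm m$ add up to $2E$. If $n=2p$, then $\Lambda_{1,p-1}=\Lambda_{1,p+1}$
and $C_{n,p}/n=1+\frac{16}{n^2(n+2)}$.
\end{proof}

The same inequalities show that twice the minimum in~\eqref{sL} can be
replaced by the sum, with an error term that does not depend on the domain.

\begin{Proposition}\label{p:better}
Under the same assumptions,
\[
p\Lambda_{1,p-1}+(n-p)\Lambda_{1,p+1}
\le n\Lambda_{1,p}+4+m^2+\frac{2m}{p}<C_{n,p}\Lambda_{1,p}.
\]
\end{Proposition}

\begin{proof}
Take for $\omega$ a first buckling eigenform and write
$\Lambda=\Lambda_{1,p}$. Then $Q=\Lambda E$ and $\Lambda\ge E>\ell\ge n$.
Divide the second inequality of~\eqref{test} by $E\pm m$, use
\[
\Lambda E\pm2mE+m^2=(\Lambda\pm m)(E\pm m)\mp m(\Lambda-E),
\]
and add the two signs. This gives
\[
p\Lambda_{1,p-1}+(n-p)\Lambda_{1,p+1}
\le n\Lambda+m^2-\frac{m^2(\Lambda-E)(E-n)}{E^2-m^2}+\frac{4E}{E-m}.
\]
The subtracted term is nonnegative, and
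$\frac{4E}{E-m}\le\frac{4n}{n-m}=4+\frac{2m}p$. This proves the first
inequality. For the second, $\ell\le np$ and $m$ is a nonnegative integer,
so
\[
(C_{n,p}-n)\Lambda>(C_{n,p}-n)\ell
\ge4+2m^2+\frac{m^2}{p}\ge4+m^2+\frac{2m}p.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} Agmon S., Douglis A., Nirenberg L., Estimates near the
boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions.~II, \emph{Comm. Pure Appl. Math.}
\textbf{17} (1964), 35--92.

\bibitem{An} Ann\'e C., Principe de Dirichlet pour les formes
diff\'erentielles, \emph{Bull. Soc. Math. France} \textbf{117} (1989),
445--450.

\bibitem{Ar} Aronszajn N., A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
\emph{J.~Math. Pures Appl.} \textbf{36} (1957), 235--249.

\bibitem{AL} Ashbaugh M.S., Laugesen R.S., Fundamental tones and buckling
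loads of clamped plates, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}
\textbf{23} (1996), 383--402.

\bibitem{CCWX} Chen D., Cheng Q.-M., Wang Q., Xia C., On eigenvalues of a
system of elliptic equations and of the biharmonic operator,
\emph{J.~Math. Anal. Appl.} \textbf{387} (2012), 1146--1159.

\bibitem{Du} Duffin R.J., Continuation of biharmonic functions by
reflection, \emph{Duke Math.~J.} \textbf{22} (1955), 313--324.

\bibitem{EGHM} El Chami F., Ginoux N., Habib G., Makhoul O., Biharmonic
Steklov operator on differential forms, arXiv:2206.04914.

\bibitem{EGHMR} El Chami F., Ginoux N., Habib G., Makhoul O., Raulot S.,
The buckling and clamped plate problems on differential forms, \emph{SIGMA}
\textbf{22} (2026), 010, arXiv:2412.05612.

\bibitem{GM} Gallot S., Meyer D., Op\'erateur de courbure et laplacien des
formes diff\'erentielles d'une vari\'et\'e riemannienne,
\emph{J.~Math. Pures Appl.} \textbf{54} (1975), 259--284.

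\bibitem{GS} Guerini P., Savo A., Eigenvalue and gap estimates for the
Laplacian acting on $p$-forms, \emph{Trans. Amer. Math. Soc.} \textbf{356}
(2004), 319--344.

\bibitem{IS} Ilias S., Shouman A., Inequalities between Dirichlet, Neumann
and buckling eigenvalues on Riemannian manifolds, \emph{Calc. Var. Partial
Differential Equations} \textbf{59} (2020).

\bibitem{LM} Lemenant A., Mougenot R., Boundary regularity for the
polyharmonic Dirichlet problem, arXiv:2502.02964.

\bibitem{N} Nirenberg L., Remarks on strongly elliptic partial differential
equations, \emph{Comm. Pure Appl. Math.} \textbf{8} (1955), 649--675.

\bibitem{T} Taylor M.E., Partial differential equations~I. Basic theory,
2nd ed., \emph{Appl. Math. Sci.}, Vol.~115, Springer, New York, 2011.

\end{thebibliography}

\end{document}
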